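\documentclass[a4paper,12pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{conjecture}{Conjecture}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Leb}{\mathrm{Leb}}

\begin{document}

\title{Exact asymptotics for the number of $\beta$-expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Let $\N_n(x;\beta)$ be the number of words of length $n$ which begin a $\beta$-expansion of $x$. We prove Kempton's conjecture that, for every $\beta\in(1,2)$, the functions $(\beta-1)(\beta/2)^n\N_n(x;\beta)$ converge almost everywhere to the density of the Bernoulli convolution, or to zero if it is singular. We also show that $\N_n(x;\beta)$ has an almost sure exponential growth rate for every $\beta$. If $\beta$ is not a Salem number, this rate equals $\log(2/\beta)$ exactly when the Bernoulli convolution has dimension one. In particular it equals $\log(2/\beta)$ for all rational and all transcendental $\beta$.
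\end{abstract}

\section{Introduction}

Fix $\beta\in(1,2)$, and put $L=1/(\beta-1)$ and $I=[0,L]$. Every $x\in I$ can be written as $\sum_{i\geq1}a_i\beta^{-i}$ with $a_i\in\{0,1\}$, and any such sequence $(a_i)$ is called a $\beta$-expansion of $x$. A typical point has uncountably many expansions, so one measures their abundance by
\[
\N_n(x)=\N_n(x;\beta):=\#\{u\in\{0,1\}^n: u\text{ begins a $\beta$-expansion of }x\}.
\]

This count is closely related to the Bernoulli convolution $\nu_\beta$, the law of $\sum a_i\beta^{-i}$ when the digits are independent and fair. The measure $\nu_\beta$ is either singular or absolutely continuous. It is singular for Pisot numbers \cite{Erdos}, and absolutely continuous outside a set of parameters of Hausdorff dimension zero \cite{Solomyak,Shmerkin}. Recall that an algebraic integer $\beta>1$ whose other conjugates lie in the closed unit disc is a Pisot number if none of them has modulus one, and a Salem number otherwise.

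Kempton \cite{Kempton} introduced the probability densities
\[
f_n(x):=(\beta-1)\left(\frac\beta2\right)^n\N_n(x)
\]
and proved that $\nu_\beta$ is absolutely continuous if and only if $\limsup f_n$ has positive finite integral. In that case $\limsup f_n$ is a multiple of the density $h_\beta$, by an undetermined constant in $(0,2]$. His lower bound for $\liminf f_n$ required $h_\beta$ to be bounded. He conjectured that $f_n$ always converges almost everywhere, to $h_\beta$ in the absolutely continuous case and to $0$ in the singular case \cite[Conjecture 1]{Kempton}. In \cite{Slices} he proved this for almost every $\beta\in(1,\sqrt2)$, using a theorem of Lindenstrauss, Peres and Schlag \cite{LPS}. For the same parameters he showed that the tails of the expansions of a typical point equidistribute, and he conjectured that this holds whenever $\nu_\beta$ is absolutely continuous.

Our first aim is to prove these two conjectured statements. They follow from a local limit theorem which holds at every point where the distribution function of $\nu_\beta$ is differentiable.

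Absolute continuity is very hard to decide for a given $\beta$, and our second aim is to find the exponential growth rate of $\N_n(x)$ without deciding it. The typical growth exponent was considered by Sidorov \cite{Sidorov}. Feng and Sidorov \cite{FengSidorov} then proved that for Pisot numbers it exists and is smaller than $\log(2/\beta)$. We prove that it exists for every $\beta$, and for every $\beta$ other than a Salem number we characterise when it equals $\log(2/\beta)$.

The results are stated in section \ref{Results}. Section \ref{Operator} contains the local limit theorem, section \ref{Existence} the existence of the growth rate, and section \ref{Value} its value. We end with the questions that remain.

\section{Results}\label{Results}

Let $T_i(x)=\beta x-i$. For a word $u=u_1\cdots u_n$ of length $|u|=n$ we write
\[
\pi(u)=\sum_{i=1}^nu_i\beta^{-i},\qquad T_u=T_{u_n}\circ\cdots\circ T_{u_1},\qquad I_u=T_u^{-1}(I)=\pi(u)+\beta^{-n}I.
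\]
Thus $\N_n(x)$ is the number of words $u$ of length $n$ with $x\in I_u$. We write $|A|$ or $\Leb(A)$ for Lebesgue measure, $\lambda$ for normalised Lebesgue measure on $I$, and $F_\beta(x)=\nu_\beta((-\infty,x])$. `Almost every $x$' always refers to Lebesgue measure, and logarithms are natural.

Our main theorem settles Kempton's conjecture.

\begin{theorem}\label{main}
Let $\beta\in(1,2)$. If $\nu_\beta$ is singular then $f_n\to0$ almost everywhere. If $\nu_\beta$ is absolutely continuous with density $h_\beta$ then
\[
\lim_{n\to\infty}f_n(x)=h_\beta(x)\quad\text{for almost every }x.
\]
In the second case $f_n\to h_\beta$ in $L^p$ whenever $h_\beta\in L^p$ and $1\leq p<\infty$, and uniformly whenever $h_\beta$ is continuous on $\R$.
\end{theorem}

It is a consequence of the following pointwise statement.

\begin{theorem}\label{local}
Suppose that $\beta\in(1,2)$ is not a Pisot number, and let $x\in\R$ and $0\leq d<\infty$. Then $F_\beta'(x)=d$ if and only if, for every bounded interval $A$,
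\[
\lim_{n\to\infty}\left(\frac\beta2\right)^n\#\{u\in\{0,1\}^n:T_u(x)\in A\}=d\,|A|.
\]
\end{theorem}

When $h_\beta$ exists it is positive almost everywhere on $I$ \cite{MauldinSimon}. We therefore obtain the equidistribution conjectured in \cite{Slices}.

\begin{cor}\label{equi}
If $\nu_\beta$ is absolutely continuous then, for almost every $x\in I$,
\[
\frac1{\N_n(x)}\sum_{|u|=n,\ x\in I_u}\delta_{T_u(x)}\longrightarrow\lambda\quad\text{weakly}.
\]
\end{cor}

The next two theorems do not assume absolute continuity.

\begin{theorem}\label{exists}
For every $\beta\in(1,2)$ there is a constant $\gamma(\beta)\leq\log(2/\beta)$ such that
\[
\lim_{n\to\infty}\frac1n\log\N_n(x;\beta)=\gamma(\beta)\quad\text{for almost every }x\in I.
\]
\end{theorem}

Let $\nu_{\beta,n}$ be the law of $\pi(u)$ for a uniformly chosen $u\in\{0,1\}^n$, and let $H$ denote Shannon entropy. The Garsia entropy of $\beta$ is
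\[
H_\beta:=\lim_{n\to\infty}\frac{H(\nu_{\beta,n})}n=\inf_{n\geq1}\frac{H(\nu_{\beta,n})}n.
\]

\begin{theorem}\label{value}
Let $\beta\in(1,2)$.
\begin{enumerate}
\item If $H_\beta<\log\beta$ then $\gamma(\beta)<\log(2/\beta)$.
\item If $H_\beta\geq\log\beta$ and $\beta$ is not a Salem number then $\gamma(\beta)=\log(2/\beta)$.
\end{enumerate}
\end{theorem}

We say that $\beta$ has \emph{exact overlaps} if it is a root of a nonzero polynomial with coefficients in $\{-1,0,1\}$. It is well known that all Pisot and Salem numbers in $(1,2)$ have exact overlaps. Without exact overlaps $H_\beta=\log2$, which gives the following.

\begin{cor}
If $\beta\in(1,2)$ has no exact overlaps, and in particular if $\beta$ is rational or transcendental, then
\[
\lim_{n\to\infty}\frac1n\log\N_n(x;\beta)=\log\frac2\beta\quad\text{for almost every }x\in I.
\]
\end{cor}

The proof of part 2 of Theorem \ref{value} uses one inequality from the recent preprint \cite{OpenAI}, which we state as Lemma \ref{pairs}. The other proofs do not depend on it.

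\subsection{Comparison with the dimension of $\nu_\beta$}

By theorems of Hochman \cite{Hochman} for algebraic $\beta$ and Varj\'u \cite{VarjuDim} for transcendental $\beta$, one has $\dim\nu_\beta=\min\{1,H_\beta/\log\beta\}$. So when $\beta$ is not a Salem number, Theorem \ref{value} says that
\[
\gamma(\beta)=\log(2/\beta)\iff\dim\nu_\beta=1.
\]

The two sides concern different points. The dimension describes the mass of balls around $\nu_\beta$-typical points, whereas $\gamma(\beta)$ describes it around Lebesgue typical points. Indeed, for $x\in I$ and closed balls,
\[
\frac{\nu_\beta(B(x,\beta^{-n}/2))}{n+1}\leq2^{-n}\N_n(x)\leq\nu_\beta(B(x,L\beta^{-n})).
\]
The second inequality is immediate. For the first, a word $u$ of length $n$ with $T_u(x)\in[-\frac12,L+\frac12]$ is determined by its longest prefix $v$ with $x\in I_v$. Hence the local dimension of $\nu_\beta$ exists at almost every $x\in I$ and equals $(\log2-\gamma(\beta))/\log\beta$.

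Knowing that $\dim\nu_\beta=1$ gives $f_n\geq e^{-o(n)}$ only on a set of measure $e^{-o(n)}$. The work in section \ref{Value} lies in obtaining this bound on most of $I$.

\section{An Operator on Measures}\label{Operator}

The proofs in \cite{Kempton} rest on the operator $P\phi=\frac\beta2(\phi\circ T_0+\phi\circ T_1)$. We use its adjoint on positive Radon measures on $\R$, given by $\int\phi\,d(P^*m)=\int P\phi\,dm$. This is continuous for vague convergence, that is, convergence against compactly supported continuous functions. Put
\[
m_{n,x}:=(P^*)^n\delta_x=\left(\frac\beta2\right)^n\sum_{|u|=n}\delta_{T_u(x)},
\]
so that $f_n(x)=m_{n,x}(I)/L$. Let $\check\nu$ be the reflection of $\nu_\beta$ in the origin. Since $T_u(x)-y=\beta^n(x-\pi(u)-\beta^{-n}y)$, self-similarity gives
\begin{equation}\label{conv}
(m_{n,x}*\check\nu)(A)=\beta^n\nu_\beta(x-\beta^{-n}A).
\end{equation}
As $\check\nu$ is supported on $[-L,0]$, every positive measure $m$ satisfies
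\begin{equation}\label{bounded}
m([a,b])\leq(m*\check\nu)([a-L,b]).
\end{equation}
Together these give the bound $\limsup f_n\leq2h_\beta$ of \cite{Kempton}, where the argument is traced to Peres. To go further we must cancel $\check\nu$ from \eqref{conv}, even though its Fourier transform has zeros.

\begin{lemma}\label{rigid}
Suppose that $\beta$ is not a Pisot number. Let $d\geq0$, and let $\mathcal M$ be a family of positive Radon measures such that
\begin{enumerate}
\item $m*\check\nu=d\cdot\Leb$ for every $m\in\mathcal M$;
\item every $m\in\mathcal M$ equals $P^*m'$ for some $m'\in\mathcal M$.
\end{enumerate}
Then every element of $\mathcal M$ equals $d\cdot\Leb$.
\end{lemma}

\begin{proof}
Let $m\in\mathcal M$ and $\rho=m-d\cdot\Leb$. By \eqref{bounded}, $m([a,b])\leq d(b-a+L)$. Let $\psi$ be a Schwartz function whose Fourier transform $\hat\psi$ has compact support. Then $\rho*\psi$ is a bounded function and $(\rho*\psi)*\check\nu=0$. So the distributional Fourier transform of $\rho*\psi$ is supported on the points of $\operatorname{supp}\hat\psi$ at which the Fourier transform of $\check\nu$ vanishes. The latter transform is entire and equals $1$ at the origin, so this set is finite and does not contain $0$. Being bounded, $\rho*\psi$ is therefore a trigonometric polynomial with no constant term.

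The masses $|\rho|([a,a+1])$ are bounded, so for each $\xi\in\R$, as $R\to\infty$,
\[
\frac1{2R}\int_{-R}^Re^{-2\pi i\xi y}(\rho*\psi)(y)\,dy=\frac{\hat\psi(\xi)}{2R}\int_{-R}^Re^{-2\pi i\xi y}\,d\rho(y)+o(1).
\]
Choosing $\psi$ with $\hat\psi(\xi)\neq0$ shows that
\[
c(m,\xi):=\lim_{R\to\infty}\frac1{2R}\int_{-R}^Re^{-2\pi i\xi y}\,dm(y)
\]
exists. We have $|c(m,\xi)|\leq d$, and for any $\psi$ the coefficient of $\rho*\psi$ at $\xi\neq0$ is $\hat\psi(\xi)c(m,\xi)$.

If $m=P^*m'$ with $m'\in\mathcal M$, a change of variables gives
\[
c(m,\xi)=\frac{1+e^{2\pi i\xi}}2\,c(m',\beta\xi).
\]
Applying the second hypothesis $k$ times, we find that
\[
|c(m,\xi)|\leq d\prod_{j=0}^{k-1}|\cos(\pi\beta^j\xi)|.
\]
Pisot's theorem \cite{Pisot} states that if $\sum_j\sin^2(\pi\beta^j\xi)<\infty$ for some $\xi\neq0$ then $\beta$ is a Pisot number. So the product tends to zero for every $\xi\neq0$. Hence $\rho*\psi=0$ for all $\psi$ as above, and $\rho=0$.
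\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Suppose that $F_\beta'(x)=d$. By \eqref{conv}, $m_{n,x}*\check\nu\to d\cdot\Leb$ vaguely, and by \eqref{bounded} the sequence $(m_{n,x})$ is vaguely precompact. Its set $\mathcal M$ of limit points satisfies the first hypothesis of Lemma \ref{rigid}, because $\check\nu$ has compact support. It also satisfies the second: if $m_{n_j,x}\to m$, take for $m'$ a limit point of $m_{n_j-1,x}$. Thus $m_{n,x}\to d\cdot\Leb$, and so $m_{n,x}(A)\to d|A|$ for bounded intervals $A$.

Conversely, if $m_{n,x}\to d\cdot\Leb$ then \eqref{conv} gives $\beta^n(F_\beta(x+t\beta^{-n})-F_\beta(x))\to dt$ for every $t$. By monotonicity the convergence is uniform for $1\leq|t|\leq\beta$, so $F_\beta'(x)=d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\nu_\beta$ is singular then $F_\beta'=0$ almost everywhere, and \eqref{conv} and \eqref{bounded} give $f_n\to0$ at such points. If $\nu_\beta$ is absolutely continuous then $\beta$ is not a Pisot number \cite{Erdos} and $F_\beta'=h_\beta$ almost everywhere, so we apply Theorem \ref{local} with $A=I$.

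Convergence in $L^1$ follows from Scheff\'e's lemma. By \eqref{conv} and \eqref{bounded}, $f_n$ is at most twice the Hardy--Littlewood maximal function of $h_\beta$, so dominated convergence handles $1<p<\infty$.

Finally let $h_\beta$ be continuous and fix $x$. The vague limits of all sequences $m_{n_j,x_j}$ with $n_j\to\infty$ and $x_j\to x$ satisfy the hypotheses of Lemma \ref{rigid} with $d=h_\beta(x)$, exactly as above. So $f_{n_j}(x_j)\to h_\beta(x)$ for all such sequences. As $I$ is compact, the convergence is uniform.
\end{proof}

\section{Existence of the growth rate}\label{Existence}

We work on the probability space $(I,\lambda)$. Let $\varphi_n=\log\N_n$, and let $e_n$ and $v_n$ be its mean and variance. Note that $0\leq\varphi_{n+1}-\varphi_n\leq\log2$. We show that $\varphi_n$ is nearly superadditive in an averaged sense, and then adapt the variance argument of Kesten and Hammersley \cite{Hammersley}. Constants in this section depend only on $\beta$.

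\begin{lemma}\label{intervals}
There is a constant $C$ such that $\left|\int_J(\varphi_n-e_n)\,dx\right|\leq C$ for all $n$ and all intervals $J\subset I$.
\end{lemma}

\begin{proof}
For $x\in I_u$ we have $\varphi_n(x)+|u|\log2\geq\varphi_{n+|u|}(x)\geq\varphi_n(T_ux)$. Hence
\[
\int_{I_u}(\varphi_n-e_n)\,dx\geq-|I_u|\,|u|\log2\geq-C'|I_u|^{3/4}.
\]
Each interval $J\subset I$ contains some $I_u$ with $|I_u|\geq|J|/4$: take one containing the midpoint of $J$, with $|u|$ least such that $|I_u|\leq|J|/2$. Remove it and repeat in the remaining intervals. This exhausts $J$ up to a null set. At stage $k\geq0$ we remove at most $2^k$ intervals, of total length at most $(3/4)^kL$. By H\"older's inequality they satisfy $\sum|I_u|^{3/4}\leq L^{3/4}(27/32)^{k/4}$. Summing over $k$ gives the lower bound. The upper bound follows by applying the lower bound to the components of $I\setminus J$.
\end{proof}

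Let $S=I_0\cap I_1=[1/\beta,L/\beta]$ and $\eta=\min\{|S|,1/\beta,L(1-\beta/2)\}$. Let $\mathcal P_n$ be the partition of $I$, obtained by repeated bisection, into equal intervals of length in $(\eta\beta^{-n}/2,\eta\beta^{-n}]$. These partitions are nested. Let $W_n(x)$ be the set of words $u$ of length $n$ for which $I_u$ contains the whole element of $\mathcal P_n$ containing $x$.

\begin{lemma}\label{boundary}
For all $x\in I$ we have $\#W_n(x)\leq\N_n(x)\leq(n+1)\,\#W_n(x)$.
\end{lemma}

\begin{proof}
The first inequality is clear. A subinterval of $I$ of length at most $|S|$ lies in $I_0$ or in $I_1$. Using this $n$ times shows that $W_n(x)$ is not empty.

Let $I'=[\eta,L-\eta]$, and let $\N_k'$ count the words $u$ of length $k$ with $T_u(x)\in I'$. Then $\N_n'\leq\#W_n(x)$. Each point of $I'$ is mapped into $I'$ by $T_0$ or by $T_1$, so $\N_k'$ is nondecreasing. Finally $\N_{k+1}(x)-\N_k(x)$ counts the words of length $k$ with $T_u(x)\in S$, and $S\subset I'$. Thus $\N_n(x)\leq1+n\N_n'$.
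\end{proof}

\begin{proof}[Proof of Theorem \ref{exists}]
Put $\psi_m=\log\#W_m$, which is $\mathcal P_m$-measurable, and
\[
Y_{m,n}(x)=\frac1{\#W_m(x)}\sum_{u\in W_m(x)}\varphi_n(T_ux).
\]
Since $\N_{m+n}(x)\geq\sum_{u\in W_m(x)}\N_n(T_ux)$, concavity of the logarithm gives
\begin{equation}\label{super}
\varphi_{m+n}\geq\psi_m+Y_{m,n}.
\end{equation}
Each $T_u$ in the sum maps the relevant element of $\mathcal P_m$ affinely onto a subinterval of $I$ of length at least $\eta/2$. So Lemma \ref{intervals} and Jensen's inequality give a constant $C_1\geq1$ with
\begin{equation}\label{moments}
|\E(Y_{m,n}\mid\mathcal P_m)-e_n|\leq C_1,\qquad\E(Y_{m,n}-e_n)^2\leq C_1v_n.
\end{equation}
Taking means in \eqref{super} gives $e_{m+n}\geq e_m+e_n-\log(m+1)-C_1$. Iterating with $m$ fixed, we get $\liminf e_n/n\geq(e_m-\log(m+1)-C_1)/m$ for every $m$. Hence $e_n/n$ has a limit $\gamma(\beta)$. As $\E\N_n=(2/\beta)^n$, this limit is at most $\log(2/\beta)$.

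Fix an integer $K\geq6C_1$, and for $0\leq j<K$ let $Y_j=\E(Y_{jn,n}\mid\mathcal P_{(j+1)n})$. By \eqref{super} and Lemma \ref{boundary},
\[
\psi_{(j+1)n}+\log(Kn+1)\geq\psi_{jn}+Y_j.
\]
Therefore $\Delta:=\varphi_{Kn}+K\log(Kn+1)-\sum_jY_j$ satisfies
\[
0\leq\Delta\leq C_2n,\qquad\E\Delta=e_{Kn}-Ke_n+O(\log(n+1)).
\]
By \eqref{moments}, the martingale differences $Y_j-\E(Y_j\mid\mathcal P_{jn})$ have second moment at most $C_1v_n$, and $\sum_j\E(Y_j\mid\mathcal P_{jn})=Ke_n+O(1)$. It follows that $v_{Kn}\leq3KC_1v_n+3C_2n\,\E\Delta+O(1)$, and so
\[
\frac{v_{Kn}}{(Kn)^2}\leq\frac{v_n}{2n^2}+\frac{3C_2}K\left(\frac{e_{Kn}}{Kn}-\frac{e_n}n\right)+O\left(\frac{\log(n+1)}n\right).
\]
Sum this along $n=mK^i$, $i\geq0$. The middle term telescopes, so $\sum v_n/n^2$ converges along this sequence. Hence, for each $m$, we have $\varphi_n/n\to\gamma(\beta)$ almost everywhere along $n=mK^i$.

For any $r$, the integers $mK^i$ with $K^r\leq m<K^{r+1}$ have consecutive ratios at most $1+K^{-r}$. Since $\varphi_n$ is nondecreasing in $n$, the whole sequence converges almost everywhere.
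\end{proof}

\section{Counting expansions by interpolation}\label{Value}

The first part of Theorem \ref{value} is quickly proved. If $H_\beta<\log\beta$, choose $m$ with $H(\nu_{\beta,m})<m\log\beta$. Differentiating at $q=1$ shows that for some $q\in(0,1)$
\[
\vartheta:=\beta^{-m(1-q)}\sum_z\nu_{\beta,m}(\{z\})^q<1.
\]
Since $(a+b)^q\leq a^q+b^q$, we have
\[
\int(Lf_{km})^q\,d\lambda\leq\beta^{-km(1-q)}\sum_z\nu_{\beta,km}(\{z\})^q\leq\vartheta^k.
\]
Jensen's inequality now gives $\gamma(\beta)\leq\log(2/\beta)+(\log\vartheta)/(qm)$.

For the rest of the section we assume that $H_\beta\geq\log\beta$ and that $\beta$ is not a Salem number. Then $\beta$ is not a Pisot number either, since Pisot numbers have $H_\beta<\log\beta$ \cite{Garsia}.

The plan is to start from a law on digit sequences which projects to a smooth density on $I$, and to deform it towards the fair law in small steps. At each step the digits that we leave alone already produce a measure of dimension one, which gives an upper bound for a density. A reflection argument uses this upper bound to carry a lower bound from one step to the next.

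\subsection{A reference process}

We say that words $u,v$ of equal length \emph{never merge} if $\pi(uu')\neq\pi(vv')$ whenever $|u'|=|v'|\geq0$. The choice of signs in the next proof follows Akiyama and Komornik \cite{AK}.

\begin{lemma}\label{merge}
There are words $u,v$ which never merge and for which $I_u\cap I_v$ has nonempty interior.
\end{lemma}

\begin{proof}
If there are no exact overlaps, take $u=0$ and $v=1$. Otherwise $\beta$ is an algebraic integer, and it has a conjugate $\alpha\neq\beta$ with $|\alpha|>1$. It suffices to find $s_i\in\{-1,0,1\}$, not eventually all $1$ or all $-1$, with
\[
\sum_{i\geq1}s_i\beta^{-i}=1\neq\sum_{i\geq1}s_i\alpha^{-i}.
\]
Indeed, choose $u,v$ with $u-v=(-1,s_1,\dots,s_k)$. Then $\beta^{k+1}(\pi(u)-\pi(v))$ has modulus less than $L$, so the intervals overlap. Its image under $\beta\mapsto\alpha$ tends to infinity with $k$, whereas merging would bound this image by $1/(|\alpha|-1)$.

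If $\alpha$ is a positive real number, the greedy expansion of $1$ will do. Otherwise put $z=1/\alpha$, and consider the compact convex set
\[
\mathcal K=\Big\{\sum_{i\geq1}t_iz^i:1=t_0\geq t_1\geq t_2\geq\dots\geq0\Big\}.
\]
If $1\in\mathcal K$, then multiplying by $1-z$ shows that $z$ is a fixed point of
\[
\zeta\mapsto\frac12\Big(1+\sum_{i\geq0}(t_i-t_{i+1})\zeta^{i+1}\Big).
\]
This map sends the open unit disc into $\{|\zeta-\frac12|<\frac12\}$, so by Schwarz's lemma it has at most one fixed point there. Its coefficients are real, so $z$ would be real and positive. Thus $1\notin\mathcal K$.

Choose a real linear functional $\ell$ on $\mathbb C$ with $\ell(1)>\max_{\mathcal K}\ell$ and, after a small perturbation, $\ell(z^i)\neq0$ for all $i$. Let $\epsilon_i=-\operatorname{sign}\ell(z^i)$. Both signs occur infinitely often, as $z$ is not a positive real number. Let $j\geq1$ be least such that
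\[
\sum_{i\leq j}\beta^{-i}+\sum_{i>j,\ \epsilon_i=1}\beta^{-i}\geq1.
\]
Consider sequences with $s_i=1$ for $i<j$, with $s_j\in\{0,1\}$, and with $s_i\in\{0,\epsilon_i\}$ for $i>j$. Their values $\sum s_i\beta^{-i}$ fill a translate of $\beta^{1-j}I$, which contains $1$ by the choice of $j$. All of them satisfy $\ell(\sum s_iz^i)\leq\max_{\mathcal K}\ell<\ell(1)$, and none is eventually all $1$ or all $-1$.
\end{proof}

Our starting law is a smooth version of the random $\beta$-transformation of Dajani and Kraaikamp \cite{DK}. Its decomposition into blocks is a standard coupling construction, as in \cite{KKM}.

\begin{lemma}\label{reference}
There are a random sequence $(a_k)\in\{0,1\}^{\mathbb N}$ and constants $C,\kappa,c_0>0$ with the following properties.
\begin{enumerate}
\item For all $n$, $\beta^n\PP(x\in I_{a_1\cdots a_n})\geq x(L-x)/C$ for almost every $x\in I$.
\item The sums $X_n=\pi(a_1\cdots a_n)$ satisfy $H(X_n)\geq n(\log\beta+\kappa)-C$.
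\item For each $c\in(0,c_0]$ there is a probability measure $p$ on $\{0,1\}^{\mathbb N}$, invariant under exchanging $0$ and $1$, such that $(a_k)$ can be generated as follows. Put a cut at $0$, and independently with probability $c$ at each $j\geq1$. Consecutive cuts $j<j'$ bound a block $\{j+1,\dots,j'\}$. Fill the blocks independently, using for a block of length $m$ the marginal $p_m$ of $p$ on the first $m$ digits.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w$ be the probability density which is proportional to $y(L-y)$ on $I$ and zero elsewhere. Choose $y_0$ with density $w$. Given $y_k$, put $a_{k+1}=i$ and $y_{k+1}=T_iy_k$ with probability
\[
\frac{w(T_iy_k)}{w(T_0y_k)+w(T_1y_k)}.
\]
The function $V=w/(w\circ T_0+w\circ T_1)$ extends to a positive Lipschitz function on $I$. Let $A_0$ be the Lipschitz constant of $\log V$, and fix $A$ with $A':=(A+A_0)/\beta<A$. Call a probability density $\psi w$ \emph{regular} if $\log\psi$ is $A$-Lipschitz on $I$. In that case $e^{-AL}\leq\psi\leq e^{AL}$.

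Suppose that $y_k$ has a regular density $\psi w$. Given $a_{k+1}=i$, the density of $y_{k+1}$ is $\psi_iw$, where $\psi_i$ is proportional to $(\psi V)\circ T_i^{-1}$. So $\log\psi_i$ is $A'$-Lipschitz. If $c\leq c_0:=e^{-AL}(1-A'/A)$ then
\[
\psi_iw=cw+(1-c)\psi_i'w
\]
with $\psi_i'w$ regular. We put a cut at $k+1$ with probability $c/\psi_i(y_{k+1})$, which does not affect the digits. Given the digits up to $k+1$ and the earlier cuts, this cut has probability $c$. The conditional density of $y_{k+1}$ is then $w$ if there is a cut and $\psi_i'w$ if there is not, and we continue inductively.

The process restarts at each cut, and the conditional law of a digit depends only on the digits since the last cut. These conditional laws define $p$. It is symmetric because $y\mapsto L-y$ preserves $w$ and conjugates $T_0$ to $T_1$. This proves 3. It also shows that, given $a_1,\dots,a_n$, the density of $y_n$ lies between $e^{-AL}w$ and $e^{AL}w$. Since $y_0=X_n+\beta^{-n}y_n$ has density $w$, part 1 follows.

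Given $X_n$, the point $y_0$ lies in an interval of length $L\beta^{-n}$. So the mutual information of $X_n$ and $y_0$ is at least $n\log\beta-O(1)$. For part 2 it remains to show that $H(X_n\mid y_0)\geq\kappa n-O(1)$.

Take $u,v$ from Lemma \ref{merge}, of length $m$. Let $Q_y(u)$ be the probability that the chain started at $y$ first produces $u$, and put
\[
\rho(y)=1-\min\{Q_y(u),Q_y(v)\},\qquad\Theta=\prod_{0\leq j<\lfloor n/m\rfloor}\rho(y_{jm}).
\]
Fix $y_0$ and a value $z$. After any prefix, at most one of $u$ and $v$ can be continued so that $X_n=z$. Backward induction on $j$ therefore gives $\E(\chi_{\{X_n=z\}}/\Theta\mid y_0)\leq1$. Multiply by $\PP(X_n=z\mid y_0)$, sum over $z$ and apply Jensen's inequality. This yields
\[
H(X_n\mid y_0)\geq-\E\log\Theta\geq\lfloor n/m\rfloor\,e^{-AL}\int_I(-\log\rho)\,w\,dy.
\]
The integral is positive because $\rho<1$ on the interior of $I_u\cap I_v$.
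\end{proof}

\subsection{Leaving some blocks blank}

Cut $\mathbb N$ into blocks as in Lemma \ref{reference}. Independently give each block a type: \emph{fair} with probability $t$, \emph{blank} with probability $\delta$, and \emph{reference} with probability $1-t-\delta$. Let $\omega$ denote the cuts and the types. Given $\omega$, fill the blocks independently. Fair blocks receive uniformly random words, reference blocks of length $m$ receive words with law $p_m$, and blank blocks receive zeros. Call the resulting digits $a_k'$, and put
\[
X_n'=\pi(a_1'\cdots a_n'),\qquad X'=\lim_{n\to\infty}X_n'.
\]
When dealing with the first $n$ digits we truncate the last block at $n$. This is harmless because the laws $p_m$ are consistent. Entropies conditioned on $\omega$ are averaged over $\omega$.

\begin{lemma}\label{spare}
For every $t_1\in(0,1)$ there are $c\in(0,c_0]$, $\delta\in(0,1-t_1)$ and $\kappa'>0$ such that, for all $t\in[0,t_1]$ and all large $n$,
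\[
H(X_n'\mid\omega)\geq n(\log\beta+\kappa').
\]
\end{lemma}

\begin{proof}
For a block $B$ let $X_B'=\sum_{k\in B}a_k'\beta^{-k}$. We claim that, given the blocks, each value of $X_n'$ comes from at most $\prod_B(C|B|)^C$ tuples $(X_B')$. Here $|B|$ is the length of $B$, and $C$ depends only on $\beta$.

This is trivial without exact overlaps, so let $\beta$ be an algebraic integer. Fix a word $b$ with the given value. For any other such word $a$, the tuple is determined by the numbers
\[
d_k=\sum_{i\leq k}(a_i-b_i)\beta^{k-i}\in\mathbb Z[\beta]
\]
at the cuts $k$. Consider their images under an embedding $\beta\mapsto\alpha$. If $|\alpha|\neq1$ these have modulus at most $1/\big||\alpha|-1\big|$, where for $|\alpha|>1$ we use $d_n=0$. If $|\alpha|=1$ they satisfy $|d_{k+j}-\alpha^jd_k|\leq j$. As $\mathbb Z[\beta]$ is a lattice under the Minkowski embedding, $d_k$ leaves at most $(Cj)^C$ choices for $d_{k+j}$. This proves the claim.

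There are on average $1+c(n-1)$ blocks, so by concavity $\E\sum_B\log(C|B|)=O(nc\log\frac1c)$ for small $c$ and large $n$. Writing $\pi p_m$ for the image of $p_m$ under $\pi$, we obtain
\[
H(X_n'\mid\omega)\geq t\,\E\sum_BH(\nu_{\beta,|B|})+(1-t-\delta)\,\E\sum_BH(\pi p_{|B|})-O(nc\log\tfrac1c).
\]
The first sum is at least $nH_\beta\geq n\log\beta$. The mean of the second is at least the entropy of $X_n$ given the cuts, which is at least $H(X_n)-O(nc\log\frac1c)$. By Lemma \ref{reference}, for large $n$,
\[
\tfrac1nH(X_n'\mid\omega)\geq(1-\delta)\log\beta+(1-t_1-\delta)\kappa-O(c\log\tfrac1c).
\]
Neither $\kappa$ nor the implied constant depends on $c$, so it suffices to take $c$ and $\delta$ small.
\end{proof}

We now fix $t_1$, the corresponding $c,\delta,\kappa'$, and some $t\in[0,t_1]$. We want to show that $X'$ has dimension one given $\omega$. For self-similar measures, results of this kind were recently proved by OpenAI \cite{OpenAI} and by Kittle and Kogler \cite{KK}. Our conditional measures are not self-similar, but the method of \cite{OpenAI} adapts to them. It rests on the following inequality.

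For a finitely supported probability measure $\mu$ on $\R$ and $l\in\mathbb Z$, let $\operatorname{cap}_l(\mu)$ be the largest mass of a measure $\mu'\leq\mu$ which is a nonnegative combination of measures $\frac12(\delta_x+\delta_y)$ with $2^{-l}\leq|x-y|<2^{1-l}$.

\begin{lemma}[{\cite[Lemma 3.2]{OpenAI}}]\label{pairs}
For every integer $k\geq1$ there is a constant $C_k$ with the following property. If $X$ has law $\mu$ with finite support $F\subset\R$, and $r>0$, then
\[
k\big(H(X)-H(\lfloor X/r\rfloor)\big)\leq\log\#(kF)+C_k\sum_{l:\,2^{-l}\leq2r}\operatorname{cap}_l(\mu),
\]
where $kF=F+\dots+F$ is the $k$-fold sumset.
\end{lemma}

As in \cite{OpenAI}, we use it to find many disjoint windows of digits which all contribute randomness at one prescribed scale.

\begin{lemma}\label{dimension}
$H(\lfloor\beta^nX_n'\rfloor\mid\omega)\geq n\log\beta-o(n)$.
\end{lemma}

\begin{proof}
Let $\theta=\kappa'/(4\log\beta)$. Apply Lemma \ref{pairs} to the law $\mu_{\omega,m}$ of $X_m'$ given $\omega$, with $r=\beta^{-(1+2\theta)m}$. By Lemma \ref{spare}, the entropy difference on the left has mean at least $\kappa'm/2-O(1)$. Also $\#(kF)\leq(k+1)^m$. Taking $k$ large, we find $\theta'>0$ such that for all large $m$
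\[
\sum_{2^{-l}\leq2r}\E\operatorname{cap}_l(\mu_{\omega,m})\geq\theta'm.
\]
Only finitely many terms are nonzero. Index them by the integer $d$ with $\beta^{-d}\leq2^{-l}<\beta^{1-d}$, and call them $b(m,d)$. Different $l$ give different $d$, and $d\geq(1+\theta)m$ for large $m$. The pairs counted by $b(m,d)$ have gaps in $[\beta^{-d},4\beta^{-d})$. Restricting to one residue class modulo $m+1$, we obtain a finite set $D_m$ with $\sum_{d\in D_m}b(m,d)\geq\theta'/2$.

Choose large $m_1<\dots<m_R$ with $\theta m_{i+1}>\max D_{m_i}$. For every large $j$ the windows
\[
[j-d,\,j-d+m_i],\qquad1\leq i\leq R,\quad d\in D_{m_i},
\]
are disjoint subsets of $[1,\infty)$. Call a window isolated if both its endpoints are cuts. Given $\omega$, the contributions to $X'$ of the blocks inside the isolated windows are independent of one another and of the remaining digits. Each has the law $\mu_{\omega',m_i}$ scaled by $\beta^{d-j}$, where $\omega'$ is the environment inside the window.

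We sample such a contribution in stages. With probability $\operatorname{cap}_l(\mu_{\omega',m_i})$ we call the window successful, choose a pair of values with gap in $[\beta^{-j},4\beta^{-j})$, and choose between them by a fair bit. Otherwise we sample from the rest of the measure. When $\omega$ is random too, the windows are successful independently, with probabilities $c^2b(m_i,d)$. These probabilities sum to at least $Rc^2\theta'/2$.

Given a large integer $K$, we can therefore choose $R$ so that there are at least $K^2$ successes with probability at least $1-1/K$. On this event, condition on everything except the bits of the first $K^2$ successful windows. Then $X'$ is a translate of
\[
\Sigma=\sum_{i=1}^{K^2}g_i\epsilon_i,\qquad g_i\in[\beta^{-j},4\beta^{-j}),
\]
where the $\epsilon_i$ are independent fair bits.

Put $H(X;r)=\int_0^1H(\lfloor X/r+y\rfloor)\,dy$. The difference $H(X;r)-H(X;Kr)$ is an average of conditional entropies for nested grids. So it is nonnegative, translation invariant and concave in the law of $X$; see \cite[Section 2.2]{VarjuAC}.

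For small $r>0$ choose $j$ with $r\leq\beta^{-j}<\beta r$. By the Erd\H{o}s--Littlewood--Offord inequality \cite{ELO}, $\Sigma$ lies in any half-open interval of length $r$ with probability at most $1/K$. Hence $H(\Sigma;r)\geq\log K$. The standard deviation of $\Sigma$ is at most $4Kr$, so $H(\Sigma;Kr)\leq C$ for an absolute constant $C$. By concavity, for all sufficiently small $r$,
\[
H(X';r\mid\omega)-H(X';Kr\mid\omega)\geq(1-1/K)(\log K-C).
\]
Summing over $r=K^i\beta^{-n}$, and letting first $n$ and then $K$ tend to infinity, gives $H(X';\beta^{-n}\mid\omega)\geq n\log\beta-o(n)$. The lemma follows because $|X'-X_n'|\leq L\beta^{-n}$.
\end{proof}

We need this with an exponentially small error. Define
\[
G_{\omega,n}(x)=\beta^n\,\PP(x\in I_{a_1'\cdots a_n'}\mid\omega).
\]

\begin{lemma}\label{tail}
For every $\varepsilon>0$ there is $\varepsilon'>0$ such that, for all large $n$,
\[
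\E\int_{\{G_{\omega,n}>e^{\varepsilon n}\}}G_{\omega,n}\,dx\leq e^{-\varepsilon'n}.
\]
\end{lemma}

\begin{proof}
For a probability measure $\mu$ on $\{0,1\}^k$ put
\[
P_\mu\phi=\beta^k\sum_u\mu(u)\,\phi\circ T_u,\qquad M_\mu(u)=\beta^k\mu\{v:I_v\cap I_u\neq\emptyset\}.
\]
Let $\phi\geq0$ be supported on $I$ and let $q>0$. H\"older's inequality gives $(P_\mu\phi)^{1+q}\leq(P_\mu\chi_I)^qP_\mu(\phi^{1+q})$, and $P_\mu\chi_I\leq M_\mu(u)$ on $I_u$. Hence
\begin{equation}\label{holder}
\int(P_\mu\phi)^{1+q}\,dx\leq\sum_u\mu(u)M_\mu(u)^q\int\phi^{1+q}\,dx.
\end{equation}

Let $\tau$ be the first cut at or after $m$. Let $\mu$ be the law of $a_1'\cdots a_\tau'$ given $\omega$, and let $M=M_\mu(a_1'\cdots a_\tau')$. Then $\beta^{-\tau}M$ is at most the mass which $\mu_{\omega,m}$ gives to the ball $B(X_m',L\beta^{-m})$. This ball meets a bounded number of cells of the grid $\beta^{-m}\mathbb Z$. So the ratio of its mass to the mass of the cell containing $X_m'$ has bounded mean. By Jensen's inequality,
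\[
\E\log M\leq m\log\beta-H(\lfloor\beta^mX_m'\rfloor\mid\omega)+O(1).
\]
By Lemma \ref{dimension} we can fix $m$ with $\E\log M<\varepsilon m/2$. Since $M\leq\beta^\tau$ and $\tau$ has an exponential tail, there is $q>0$ with $\E M^q\leq e^{q\varepsilon m/2}$.

Repeat the stopping rule $J=\lceil n/m\rceil$ times. This gives independent copies $\mu_1,\dots,\mu_J$ of the random measure $\mu$, which together cover at least $n$ digits. By \eqref{holder}, the function $G^*=P_{\mu_1}\cdots P_{\mu_J}\chi_I$ satisfies $\E\int(G^*)^{1+q}\,dx\leq Le^{q\varepsilon mJ/2}$.

Now $G^*/L$ is the conditional density of a random point of $I_{a_1'\cdots a_n'}$. So $G_{\omega,n}(x)$ is at most twice the average of $G^*$ over $B(x,L\beta^{-n})$. Therefore $\E\int G_{\omega,n}^{1+q}\,dx=O(e^{q\varepsilon n/2})$, and the quantity in the lemma is $O(e^{-q\varepsilon n/2})$.
\end{proof}

\subsection{Filling the blank blocks}

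Fix $n$, and let $\omega$ now record only the blocks and types in $\{1,\dots,n\}$. For $s\in[0,\frac12]$, fill each blank block $B$ independently with a word $u_B$ of law
\[
r_B(u)=(1-s)\,p_{|B|}(u)+s\,2^{-|B|}.
\]
Let $\PP_s$ be the joint law of $\omega$ and these words. For $u\in\{0,1\}^B$ put $\sigma_B(u)=\sum_{k\in B}(u_k-\frac12)\beta^{-k}$, and let $\sigma$ be the sum of $\sigma_B(u_B)$ over the blank blocks. Given $\omega$, the terms of this sum are independent and symmetric.

We identify $(I,\lambda)$ with the circle $\R/L\mathbb Z$ and its Haar measure. The next lemma is the key step. It is similar in spirit to Borell's reverse hypercontractive inequality \cite{Borell}.

\begin{lemma}\label{reflect}
For each $\omega$ let $g_\omega:\R/L\mathbb Z\to[e^{-n},1]$ be an even measurable function. Put
\[
z_s(x)=\E_s\,g_\omega(x-\sigma),\qquad\Lambda(s)=-\int\log z_s\,d\lambda.
\]
Then $\Lambda(\frac12)\leq16\Lambda(0)$.
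\end{lemma}

\begin{proof}
Fix $s$. For an interval $B\subset\{1,\dots,n\}$ let $\Omega_B$ be the event that $B$ is a blank block, and let $\Omega_{B,u}=\Omega_B\cap\{u_B=u\}$. Define
\[
h_B(x)=\E_s\big(g_\omega(x-\sigma+\sigma_B(u_B))\mid\Omega_B\big),\qquad R_{B,u}(x)=\frac{h_B(x-\sigma_B(u))}{z_s(x)}.
\]
Each $h_B$ is even. Since $(1-s)\,\partial_sr_B(u)=2^{-|B|}-r_B(u)$, differentiation gives
\begin{equation}\label{derivative}
(1-s)\Lambda'(s)=\sum_{B,u}\PP_s(\Omega_{B,u})\sum_{v\in\{0,1\}^B}2^{-|B|}\int(R_{B,u}-R_{B,v})\,d\lambda.
\end{equation}

Fix $B,u,v$ and consider the reflection $x^*=\sigma_B(u)+\sigma_B(v)-x$, which preserves $\lambda$. Because $h_B$ is even,
\[
R_{B,v}(x)R_{B,v}(x^*)=R_{B,u}(x)R_{B,u}(x^*).
\]
The inequality of arithmetic and geometric means then gives
\begin{align*}
\int R_{B,v}\,d\lambda&\geq\int\sqrt{R_{B,u}(x)R_{B,u}(x^*)}\,d\lambda\\
&=\int R_{B,u}\,d\lambda-\frac12\int\Big(\sqrt{R_{B,u}(x)}-\sqrt{R_{B,u}(x^*)}\Big)^2d\lambda\\
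&\geq\int R_{B,u}\,d\lambda-2\int\big(\sqrt{R_{B,u}}-1\big)^2d\lambda.
\end{align*}
Let $\PP^x$ be the probability measure with density $g_\omega(x-\sigma)/z_s(x)$ with respect to $\PP_s$. Then $\PP^x(\Omega_{B,u})=R_{B,u}(x)\PP_s(\Omega_{B,u})$, so \eqref{derivative} yields
\begin{equation}\label{hellinger}
(1-s)\Lambda'(s)\leq2\int\sum_{B,u}\Big(\sqrt{\PP^x(\Omega_{B,u})}-\sqrt{\PP_s(\Omega_{B,u})}\Big)^2d\lambda(x).
\end{equation}

Let $D$ be the relative entropy of $\PP^x$ with respect to $\PP_s$. Since $g_\omega\leq1$, we have $D\leq-\log z_s(x)$. We claim that the sum in \eqref{hellinger} is at most $2D$.

For $0\leq j<n$ let $\xi_j$ indicate a cut at $j$. If $\xi_j=1$, let $U_j$ record the length and type of the block starting at $j+1$, together with its word if it is blank. If $\xi_j=0$, let $U_j$ be a dummy symbol. Write $D(\cdot)$ for the relative entropy between the laws of a variable under the two measures. Any two probability vectors satisfy $\sum(\sqrt{x_i}-\sqrt{y_i})^2\leq\sum x_i\log(x_i/y_i)$. So the sum in \eqref{hellinger} is at most
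\[
\sum_jD(U_j)=\sum_jD(\xi_j)+\sum_j\PP^x(\xi_j=1)\,D(U_j\mid\xi_j=1).
\]
The first sum on the right is at most $D$, because the $\xi_j$ are independent under $\PP_s$. For the second, note that $\xi_j$ is determined by $U_0,\dots,U_{j-1}$, and that under $\PP_s$ the law of $U_j$ given these variables depends only on $\xi_j$. By convexity, the $j$th term is at most the $j$th term in the chain rule for $D(U_0,\dots,U_{n-1})=D$. This proves the claim.

Hence $(1-s)\Lambda'(s)\leq4\Lambda(s)$, and so $(1-s)^4\Lambda(s)$ is nonincreasing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{value}, part 2]
Fix $t_1\in(0,1)$ and take $c,\delta$ from Lemma \ref{spare}. For $t\in[0,1]$, consider the digits $(a_k)$ obtained when each block is fair with probability $t$ and is a reference block otherwise. Put
\[
Z_{t,n}(x)=\beta^n\PP(x\in I_{a_1\cdots a_n}).
\]
Call $t$ \emph{good} if $\lambda\{Z_{t,n}<e^{-\varepsilon n}\}\to0$ for every $\varepsilon>0$. By part 1 of Lemma \ref{reference}, $0$ is good. We show that if $t\leq t_1$ is good then so is $t+\delta/2$.

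Let $\widetilde G_\omega(x)=G_{\omega,n}(x-\frac12\sum_k\beta^{-k})$, where the sum is over the $k\leq n$ lying in blank blocks. This function is symmetric about $L/2$, because all the block laws are symmetric. It is supported in $I$, as are its translates by all possible values of $\sigma$. So we may regard it as an even function on $\R/L\mathbb Z$, and then
\[
Z_{t+s\delta,n}(x)=\E_s\,\widetilde G_\omega(x-\sigma)\quad\text{almost everywhere}.
\]
Given $\varepsilon\in(0,1)$, apply Lemma \ref{reflect} to
\[
g_\omega=\max\big\{e^{-n},\min\{1,e^{-\varepsilon n}\widetilde G_\omega\}\big\}.
\]
By Lemma \ref{tail}, $z_0\geq e^{-\varepsilon n}(Z_{t,n}-E_n)$ for some $E_n\geq0$ with $\int E_n\,dx\leq e^{-\varepsilon'n}$. Outside a set of measure $o(1)$ we have $E_n\leq e^{-\varepsilon'n/2}$. Since $t$ is good, it follows that $z_0\geq e^{-2\varepsilon n}$ outside a set of measure $o(1)$. Also $z_0\geq e^{-n}$ everywhere. So for large $n$ we have $\Lambda(0)\leq3\varepsilon n$, and hence $\Lambda(\frac12)\leq48\varepsilon n$. As $z_{1/2}\leq1$, Markov's inequality gives
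\[
\lambda\{z_{1/2}<e^{-\sqrt\varepsilon\,n}\}\leq48\sqrt\varepsilon.
\]
But $z_{1/2}\leq e^{-n}+Z_{t+\delta/2,n}$, and $\varepsilon$ is arbitrary. Thus $t+\delta/2$ is good.

After finitely many steps we reach a good $t\in(t_1,1)$. The type of the block containing $k$ forms, as $k$ varies, a stationary irreducible Markov chain on two states. So, except with exponentially small probability, at most $2(1-t)n$ of the first $n$ digits lie in reference blocks. Given any such cuts and types, each word of length $n$ has probability at most $2^{-n}4^{(1-t)n}$. Therefore
\[
Z_{t,n}\leq4^{(1-t)n}\left(\frac\beta2\right)^n\N_n+E_n',
\]
where $E_n'\geq0$ has exponentially small integral. Since $t$ is good, Theorem \ref{exists} gives $\gamma(\beta)\geq\log(2/\beta)-(1-t_1)\log4$. Letting $t_1\to1$ completes the proof.
\end{proof}

\section{Further Questions}

The only parameters not covered by Theorem \ref{value} are Salem numbers with $\dim\nu_\beta=1$, if there are any. For quartic Salem numbers a drop in dimension has recently been announced in \cite{CFMZ}, which places them under part 1 of the theorem. Our proof of part 2 cannot work for a Salem number. In that case $\nu_{\beta,n}$ has only $\beta^{n+o(n)}$ atoms, so no law on the digits has the spare entropy of Lemma \ref{reference}. We nevertheless expect the following.

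\begin{conjecture}
For every $\beta\in(1,2)$, one has $\gamma(\beta)=\log(2/\beta)$ if and only if $\dim\nu_\beta=1$.
\end{conjecture}

Kempton \cite{Slices} also conjectured the converse of Corollary \ref{equi}, namely that equidistribution forces absolute continuity. Here we obtain only a weaker conclusion. If the convergence in Corollary \ref{equi} holds at $x$, then
\[
\frac{\N_{n+1}(x)}{\N_n(x)}\to1+\lambda(S)=\frac2\beta.
\]
So by Theorems \ref{exists} and \ref{value}, equidistribution on a set of positive measure implies that $\dim\nu_\beta=1$. We do not know whether it can occur for a singular Bernoulli convolution of dimension one.

Finally, the proof of Theorem \ref{main} uses compactness and gives no rate of convergence. It would be interesting to know whether $f_n\to h_\beta$ exponentially fast when $h_\beta$ is H\"older continuous.

\begin{thebibliography}{99}

\bibitem{AK} S. Akiyama and V. Komornik. Discrete spectra and Pisot numbers. \emph{J. Number Theory} 133 (2013).

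\bibitem{Borell} C. Borell. Positivity improving operators and hypercontractivity. \emph{Math. Z.} 180 (1982).

\bibitem{CFMZ} G. Cheng, X. Fang, X. Ma and H. Zhang. Strict Hausdorff-dimension drop for quartic Salem Bernoulli convolutions. Preprint, arXiv:2610.12072.

\bibitem{DK} K. Dajani and C. Kraaikamp. Random $\beta$-expansions. \emph{Ergodic Theory Dynam. Systems} 23 (2003).

\bibitem{Erdos} P. Erd\H{o}s. On a family of symmetric Bernoulli convolutions. \emph{Amer. J. Math.} 61 (1939).

\bibitem{ELO} P. Erd\H{o}s. On a lemma of Littlewood and Offord. \emph{Bull. Amer. Math. Soc.} 51 (1945).

\bibitem{FengSidorov} D.-J. Feng and N. Sidorov. Growth rate for beta-expansions. \emph{Monatsh. Math.} 162 (2011).

\bibitem{Garsia} A. M. Garsia. Entropy and singularity of infinite convolutions. \emph{Pacific J. Math.} 13 (1963).

\bibitem{Hammersley} J. M. Hammersley. Postulates for subadditive processes. \emph{Ann. Probab.} 2 (1974).

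\bibitem{Hochman} M. Hochman. On self-similar sets with overlaps and inverse theorems for entropy. \emph{Ann. of Math.} 180 (2014).

\bibitem{Kempton} T. Kempton. Counting $\beta$-expansions and the absolute continuity of Bernoulli convolutions. \emph{Monatsh. Math.} 171 (2013). arXiv:1203.5698.

\bibitem{Slices} T. Kempton. Sets of $\beta$-expansions and the Hausdorff measure of slices through fractals. \emph{J. Eur. Math. Soc.} 18 (2016). arXiv:1307.2091.

\bibitem{KK} S. Kittle and C. Kogler. The exact overlaps conjecture for self-similar measures on the real line. Preprint, arXiv:2610.10511.

\bibitem{KKM} A. Korepanov, Z. Kosloff and I. Melbourne. Explicit coupling argument for non-uniformly hyperbolic transformations. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 149 (2019).

\bibitem{LPS} E. Lindenstrauss, Y. Peres and W. Schlag. Bernoulli convolutions and an intermediate value theorem for entropies of $K$-partitions. \emph{J. Anal. Math.} 87 (2002).

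\bibitem{MauldinSimon} R. D. Mauldin and K. Simon. The equivalence of some Bernoulli convolutions to Lebesgue measure. \emph{Proc. Amer. Math. Soc.} 126 (1998).

\bibitem{OpenAI} OpenAI. The entropy-rate dimension formula for self-similar measures on the line. Preprint, 24 September 2026, \texttt{github.com/openai/math}, result 148.

\bibitem{Pisot} C. Pisot. La r\'epartition modulo 1 et les nombres alg\'ebriques. \emph{Ann. Scuola Norm. Sup. Pisa} (2) 7 (1938).

\bibitem{Shmerkin} P. Shmerkin. On the exceptional set for absolute continuity of Bernoulli convolutions. \emph{Geom. Funct. Anal.} 24 (2014).

\bibitem{Sidorov} N. Sidorov. On the average growth exponent for beta-expansions. Preprint, arXiv:0808.1589.

\bibitem{Solomyak} B. Solomyak. On the random series $\sum\pm\lambda^n$ (an Erd\H{o}s problem). \emph{Ann. of Math.} 142 (1995).

\bibitem{VarjuAC} P. P. Varj\'u. Absolute continuity of Bernoulli convolutions for algebraic parameters. \emph{J. Amer. Math. Soc.} 32 (2019).

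\bibitem{VarjuDim} P. P. Varj\'u. On the dimension of Bernoulli convolutions for all transcendental parameters. \emph{Ann. of Math.} 189 (2019).

\end{thebibliography}

\end{document}
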